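\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vomega}{\vec{\omega}}
\newcommand{\vepsilon}{\vec{\epsilon}}
\newcommand{\onebar}{\overline{1}}
\newcommand{\gammabar}{\overline{\gamma}}
\newcommand{\Gbar}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Refined ramification breaks via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L/K$ be a totally ramified $C_p^n$-extension of local fields of
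characteristic $p$ whose ramification filtration has only one break.
Under a hypothesis on the Artin-Schreier equations of $L/K$, Elder and
Keating used Galois scaffolds to determine its refined ramification
breaks. We give a short self-contained proof of their theorem, based
on Taylor's formula for polynomials in one generator of $L/K$. The
argument treats both of their definitions of refined breaks at once,
and it applies to a somewhat larger class of extensions.
\end{abstract}

\section{Introduction}

Let $K$ be a local field with perfect residue field $\F$ of
characteristic $p$, and let $G$ be the Galois group of a totally
ramified Galois extension $L/K$ of degree $p^n$. If $L/K$ has just one
ramification break $b$, then $G$ is the elementary abelian group
$C_p^n$, and the ramification filtration cannot tell its nontrivial
elements apart. Byott and Elder \cite{new,necessity} obtained finer
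invariants by using truncated powers to enlarge $G$ to an $\F$-vector
space $\Gbar^{[\F]}$, whose elements are cosets in a group ring. Their
``refined ramification breaks'' record how far $\gamma-1$ can raise the
valuation of a given normal basis generator as $\gamma$ runs through
one of these cosets.

Elder and Keating \cite{EK} studied two versions of these invariants
for $K$ of characteristic $p$, each depending on a parameter
$2\le k\le p$. The VC$_k$-refined breaks come from the action on an
element whose valuation is $b$ modulo $p^n$, and the SS$_k$-refined
breaks come from the action on all of $L$. Their main theorem
\cite[Theorem~4.5]{EK} says that, under a hypothesis on the
Artin-Schreier equations of $L/K$, both versions are given for every
$k$ by
\[b,\quad bp,\quad\ldots,\quad bp^{n-2},\quad
\min\{bp^{n-1},\,b+(b-e_n)p^{n-1}\},\]
where $e_n$ is the pole order of the largest error term in the
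equations. Their proof constructs generators for a tower of subfields
and invokes \cite[Theorem~2.10]{large} to get a Galois scaffold for $L$
over a subextension of degree $p$. This scaffold, together with a
bound obtained from traces and differents, shows that the two versions
agree. The values are then found by applying recursively defined
operators to a particular element of $L$, and by proving that these
operators are optimal in their cosets. We know of no other proof in
the literature.

In this paper we prove the theorem directly. We write down one element
$Y\in L$ of valuation $-b$ such that $\sigma(Y)-Y$ is a constant
$z(\sigma)\in\F$ plus a small error. For
$\gamma=\sum a_\sigma\sigma$, Taylor's formula expresses $\gamma-1$ in
terms of the Hasse derivatives with respect to $Y$, and only two terms
matter. One comes from the first nonzero moment
$\sum a_\sigma z(\sigma)^s$ with $s\ge1$, and the other comes from the
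error. Since each coset in $\Gbar^{[\F]}$ is defined by prescribing
certain moments, both versions of the breaks can be read off from this
expansion. No scaffold, trace bound, or separate comparison of the two
definitions is needed. The result is Theorem~\ref{general}, and the
theorem of Elder and Keating is its special case Corollary~\ref{main}.

We use no result of \cite{EK}, but our construction of $Y$ is adapted
from that paper. The element $y_0$ below is a constant multiple of the
determinant in \cite[\S3.1]{EK}, the iteration of Frobenius follows
\cite[Proposition~3.2]{EK}, and the correction $\zeta$ is an explicit
substitute for \cite[Lemma~3.5]{EK}. The link between truncated powers
and binomial polynomials is basic to \cite{scaf,large}. Divided powers
are used in \cite[\S5]{bce} to put scaffolds on inseparable extensions.
Our use of the powers of a single function on $G$ is similar in spirit
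to Bondarko's use of coefficientwise products in $K[G]$; see
\cite{bon2} and \cite[\S\S3--4]{semi}.

\section{Refined breaks and interpolation} \label{defs}

From now on $K=\F((\pi))$, $n\ge2$, and $L/K$ is a totally ramified
$C_p^n$-extension whose only ramification break is $b>0$. In this
section we recall the definitions from \cite[\S2]{EK} and describe the
cosets that occur in them. Write $q=p^n$. Let $v_K,v_L$ be the
normalized valuations, and let $\M_L$ be the maximal ideal of the
valuation ring $\OO_L$.

By Artin-Schreier theory, $p\nmid b$ and $L=K(x_1,\ldots,x_n)$ with
\begin{equation} \label{AS}
x_i^p-x_i=\omega_i^{p^n}\beta+\epsilon_i\qquad(1\le i\le n).
\end{equation}
Here $\beta,\epsilon_i\in K$ satisfy $v_K(\beta)=-b<v_K(\epsilon_i)$,
the $\omega_i\in\F$ are linearly independent over $\F_p$, and each
$\epsilon_i$ either lies in $\F$ or has negative $K$-valuation prime to
$p$. The triple $(\beta,\vomega,\vepsilon)$ is called Artin-Schreier
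data for $L/K$. We always normalize it so that $\omega_1=1$ and
$\epsilon_1=0$. Note that $v_L(x_i)=-bp^{n-1}$. The functions
$u_i(\sigma)=\sigma(x_i)-x_i$ are the coordinates of an isomorphism
$\vu:G\to\F_p^n$. Let $\sigma_1,\ldots,\sigma_n\in G$ correspond to the
standard basis.

Let $A$ be the augmentation ideal of $R=\F[G]$ and let $2\le k\le p$.
The truncated powers of $\gamma\in1+A$ are
$\gamma^{[c]}=\sum_{r=0}^{p-1}\binom{c}{r}(\gamma-1)^r$ for $c\in\F$.
By definition, $\Gbar^{[\F]}$ is the span of the image of $G$ in
$(1+A)/(1+A^k)$, with scalars acting by truncated powers. In other
words, its elements are the cosets $\gamma_{\vc}+A^k$, where
\[\gamma_{\vc}=\sigma_1^{[c_1]}\cdots\sigma_n^{[c_n]}
\qquad(\vc\in\F^n).\]
For $\Upsilon\in R$ and $\theta\in L^\times$ put
\[\hat v_\theta(\Upsilon)=v_L(\Upsilon(\theta))-v_L(\theta),\qquad
\hat v_L(\Upsilon)=\min_{\theta\in L^\times}\hat v_\theta(\Upsilon).\]
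Call $\rho\in L^\times$ a valuation criterion element if
$v_L(\rho)\equiv b\pmod q$.

\begin{definition}
For a valuation criterion element $\rho$ set
\begin{align*}
B_{\rho,k}&=\Bigl\{\,\max_{\gamma\in\gammabar}\hat v_\rho(\gamma-1):
\gammabar\in\Gbar^{[\F]},\ \gammabar\ne\onebar\,\Bigr\},\\
E_k&=\Bigl\{\,\max_{\gamma\in\gammabar}\hat v_L(\gamma-1):
\gammabar\in\Gbar^{[\F]},\ \gammabar\ne\onebar\,\Bigr\}.
\end{align*}
The SS$_k$-refined breaks of $L/K$ are the elements of $E_k$. The
VC$_k$-refined breaks are said to be defined if $B_{\rho,k}$ does not
depend on $\rho$, and they are then the elements of $B_{\rho,k}$.
\end{definition}

For $\gamma=\sum a_\sigma\sigma\in R$ and a function $f:G\to L$ write
$\langle\gamma,f\rangle=\sum a_\sigma f(\sigma)$. The next lemma says
that the elements of $\gamma_{\vc}+A^k$ are the interpolation formulas
for the point $\vc$ which are exact in degrees less than $k$.

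\begin{lemma} \label{interp}
An element $\gamma\in R$ lies in $\gamma_{\vc}+A^k$ if and only if
$\langle\gamma,P(\vu)\rangle=P(\vc)$ for every
$P\in\F[U_1,\ldots,U_n]$ of total degree less than $k$. In particular,
$\gamma_{\vc}+A^k=\onebar$ if and only if $\vc=\vec0$.
\end{lemma}

\begin{proof}
The products $\prod_i(\sigma_i-1)^{r_i}$ with $0\le r_i<p$ form a basis
for $R$, and those with $\sum r_i\ge k$ span $A^k$. In this basis the
coordinates of $\gamma_{\vc}$ are $P_{\vr}(\vc)$, where
$P_{\vr}=\prod_i\binom{U_i}{r_i}$. The binomial theorem gives
$\sigma=\gamma_{\vu(\sigma)}$ for $\sigma\in G$, so by linearity the
coordinates of $\gamma$ are $\langle\gamma,P_{\vr}(\vu)\rangle$. Since
$k\le p$, the $P_{\vr}$ with $\sum r_i<k$ form a basis for the
polynomials of degree less than $k$. This proves the first statement.
For the second, take $\gamma=1$ and $P=U_i$.
\end{proof}

\section{A generator for $L/K$} \label{generator}

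In this section and the next we assume that
\begin{equation} \label{hyp}
v_K(\epsilon_i)>-b/p^{n-2}\qquad(1\le i\le n),
\end{equation}
or equivalently that $v_L(\epsilon_i)>-bp^2$.

\subsection{Construction of $Y$}

Let $\phi$ raise each entry of a vector to the $p$th power. The vectors
$\vomega,\phi(\vomega),\ldots,\phi^{n-1}(\vomega)$ form a basis for
$\F^n$, since a linear relation among them would give a nonzero
additive polynomial of degree at most $p^{n-1}$ with $p^n$ roots. (This
is the nonvanishing of the Moore determinant.) Hence there are unique
$t_1,\ldots,t_n\in\F$ with $\sum t_i\omega_i=1$ and
$\sum t_i\omega_i^{p^d}=0$ for $1\le d<n$. For $j\ge0$ the linear form
$\ell_j=\sum_i t_i^{p^j}U_i$ then satisfies
\begin{equation} \label{dual}
\ell_j(\phi^j(\vomega))=1,\qquad
\ell_j(\phi^{j+d}(\vomega))=0\quad(1\le d<n).
\end{equation}
Define $z:G\to\F$ by $z=\ell_0(\vu)$. Since $u_i^p=u_i$ we have
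$z^{p^j}=\ell_j(\vu)$.

\begin{lemma} \label{forms}
{\rm(a)} The forms $\ell_0,\ldots,\ell_{n-1}$ are linearly independent.
Consequently $z$ is injective and every $t_i$ is nonzero.

{\rm(b)} If $\ell_0,\ldots,\ell_{n-2}$ vanish at a nonzero vector
$\vc\in\F^n$, then $c_1\ne0$.
\end{lemma}

\begin{proof}
By (\ref{dual}) the matrix $(\ell_j(\phi^i(\vomega)))_{0\le i,j<n}$ is
triangular with ones on the diagonal, which gives (a). The common zeros
of $\ell_0,\ldots,\ell_{n-2}$ therefore form a line. This line contains
$\phi^{n-1}(\vomega)$, whose first entry is $1$.
\end{proof}

Since $[K:K^p]=p$ and $p\nmid v_K(\beta)$, there are unique $g_r\in K$
such that
\begin{equation} \label{expand}
\ell_1(\vepsilon)=\sum_{r=0}^{p-1}g_r^p\beta^r.
\end{equation}
The nonzero terms have distinct $K$-valuations modulo $p$, so each has
valuation at least that of $\ell_1(\vepsilon)$. Set
\begin{equation} \label{eN}
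e=-\min_{1\le r<p}v_K(g_r^p\beta^r),\qquad N=(b-e)p^{n-1}.
\end{equation}
Thus $-e$ is the least exponent prime to $p$ in the Laurent series
$\ell_1(\vepsilon)=\sum t_i^p\epsilon_i$. If there is no such exponent
then $e=-\infty$ and $N=\infty$. By (\ref{hyp}) we have $e<b/p^{n-2}$,
and hence
\begin{equation} \label{Nbig}
N>bp(p^{n-2}-1)\ge b(p^{n-2}-1)\ge0.
\end{equation}

\begin{prop} \label{Y}
There are $Y,\eta\in L$ with $v_L(Y)=-b$ and $v_L(\eta)=N$ such that
for all $\sigma\in G$,
\[\sigma(Y)-Y\equiv z(\sigma)+u_1(\sigma)\eta\pmod{\eta\M_L}.\]
(If $N=\infty$ then $\eta=0$ and this is an equality.)
\end{prop}

\begin{proof}
Put $y_j=\ell_j(\vx)$. By (\ref{AS}) we have
$y_{j-1}^p=\ell_j(\vx+\beta\phi^n(\vomega)+\vepsilon)$, so (\ref{dual})
gives
\[y_{n-1}^p=\beta+y_n+\ell_n(\vepsilon),\qquad
y_{j-1}^p=y_j+\ell_j(\vepsilon)\quad(1\le j<n).\]
Here $v_L(\beta)=-bp^n$, $v_L(y_n)\ge-bp^{n-1}$, and
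$v_L(\ell_j(\vepsilon))>-bp^2$ for all $j$. Hence $v_L(y_j)=-bp^j$ for
$j=n-1,n-2,\ldots,1$ in turn. In the remaining equation
$y_0^p=y_1+\ell_1(\vepsilon)$ the last term may dominate, so we
subtract from $y_0$ an approximate $p$th root of (\ref{expand}). Set
\[\zeta=\sum_{r=0}^{p-1}g_rx_1^r,\qquad Y=y_0-\zeta.\]
Since $x_1^p=\beta+x_1$ we get
\[Y^p=y_1-\sum_{r=1}^{p-1}g_r^p\beta^r\bigl((1+x_1/\beta)^r-1\bigr).\]
We have $v_L(g_r^p\beta^r)>-bp^2$ and
$v_L(x_1/\beta)=b(p^n-p^{n-1})\ge b(p^2-p)$, so the sum has valuation
greater than $-bp=v_L(y_1)$. Therefore $v_L(Y)=-b$.

For $\sigma\in G$ we have
\[\sigma(Y)-Y=z(\sigma)-\sum_{r=1}^{p-1}
g_r\bigl((x_1+u_1(\sigma))^r-x_1^r\bigr).\]
The nonzero elements $g_rx_1^{r-1}$ with $1\le r<p$ have the distinct
valuations $p^{n-1}(v_K(g_r^p\beta^r)+b)$, the least of which is $N$.
Hence $\eta=-\sum_{r=1}^{p-1}rg_rx_1^{r-1}$ has valuation $N$. Since
$v_L(x_1)<0$, expanding the binomials gives the stated congruence.
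\end{proof}

\subsection{Taylor's formula}

Since $p\nmid b$, the valuations of $1,Y,\ldots,Y^{q-1}$ are distinct
modulo $q$. Hence every $\theta\in L$ can be written uniquely as
$\theta=\sum_{d=0}^{q-1}f_dY^d$ with $f_d\in K$, and the nonzero terms
of this sum have distinct valuations. The Hasse derivatives of $\theta$
are
\[D_s(\theta)=\sum_{d=s}^{q-1}\binom{d}{s}f_dY^{d-s}
\qquad(0\le s<q).\]
Define $\delta:G\to L$ by $\delta(\sigma)=\sigma(Y)-Y$.

\begin{lemma} \label{taylor}
Let $\theta\in L^\times$.

{\rm(a)} For $0\le s<q$ we have $v_L(D_s(\theta))\ge v_L(\theta)+sb$,
with equality if $\theta$ is a valuation criterion element.

{\rm(b)} For $\gamma\in1+A$ we have
$(\gamma-1)(\theta)=\sum_{s=1}^{q-1}
\langle\gamma,\delta^s\rangle D_s(\theta)$.
\end{lemma}

\begin{proof}
(a) The inequality holds term by term. If $v_L(\theta)\equiv b\pmod q$
then the term of $\theta$ with least valuation is $f_{q-1}Y^{q-1}$. It
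survives in $D_s(\theta)$ because $\binom{q-1}{s}\equiv(-1)^s\pmod p$.

(b) For $\sigma\in G$ we have
$\sigma(\theta)=\sum_df_d(Y+\delta(\sigma))^d
=\sum_s\delta(\sigma)^sD_s(\theta)$. By linearity
$\gamma(\theta)=\sum_s\langle\gamma,\delta^s\rangle D_s(\theta)$, and
the term with $s=0$ is $\theta$.
\end{proof}

\section{Computing the breaks} \label{comp}

The moments of $\gamma\in R$ are the constants
$\mu_s(\gamma)=\langle\gamma,z^s\rangle\in\F$ for $0\le s<q$. Let
$m(\gamma)$ be the least $s\ge1$ with $\mu_s(\gamma)\ne0$, or $\infty$
if there is none. We first maximize $m(\gamma)$ over a coset, and then
show that $m(\gamma)$ determines the effect of $\gamma-1$ on
valuations.

\begin{lemma} \label{moments}
Let $\vc\in\F^n$ be nonzero, and let $j\in\{0,\ldots,n-1\}$ be least
such that $\ell_j(\vc)\ne0$. Then the maximum of $m(\gamma)$ for
$\gamma\in\gamma_{\vc}+A^k$ is $p^j$.
\end{lemma}

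\begin{proof}
By Lemma~\ref{interp}, every $\gamma$ in the coset satisfies
$\mu_{p^j}(\gamma)=\langle\gamma,\ell_j(\vu)\rangle=\ell_j(\vc)\ne0$.
Hence $m(\gamma)\le p^j$.

For $s=\sum_{i=0}^{n-1}s_ip^i$ with $0\le s_i<p$ put
$Q_s=\prod_i\ell_i^{s_i}$, so that $Q_s(\vu)=z^s$. Since $z$ is
injective, the Vandermonde matrix
$(z(\sigma)^s)_{\sigma\in G,\,0\le s<q}$ is invertible. Thus there is
$\gamma\in R$ with $\mu_s(\gamma)=Q_s(\vc)$ for all $0\le s<q$. By
Lemma~\ref{forms}(a) every polynomial of degree less than $p$ is a
linear combination of the $Q_s$, so $\gamma$ lies in the coset by
Lemma~\ref{interp}. If $0<s<p^j$ then $Q_s$ has a factor $\ell_i$ with
$i<j$, so $\mu_s(\gamma)=0$. Hence $m(\gamma)=p^j$.
\end{proof}

\begin{prop} \label{shift}
Let $\gamma\in\gamma_{\vc}+A^k$ with $\vc\ne\vec0$. Then for every
valuation criterion element $\rho$,
\[\hat v_L(\gamma-1)=\hat v_\rho(\gamma-1)
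=\min\{m(\gamma)b,\,b+N\}.\]
\end{prop}

\begin{proof}
Write $m=m(\gamma)$, $\mu_s=\mu_s(\gamma)$, and $h=\min\{mb,b+N\}$.
With $j$ as in Lemma~\ref{moments} we have $m\le p^j\le p^{n-1}$.
Lemma~\ref{interp} gives $\langle\gamma,u_1\rangle=c_1$. Since $N>0$,
Proposition~\ref{Y} implies
\[\langle\gamma,\delta\rangle\equiv\mu_1+c_1\eta\pmod{\eta\M_L},\qquad
\langle\gamma,\delta^s\rangle\equiv\mu_s\pmod{\eta\OO_L}
\quad(2\le s<q).\]
Substitute these in Lemma~\ref{taylor}(b). By Lemma~\ref{taylor}(a) the
errors contribute terms of valuation greater than $v_L(\theta)+b+N$,
and the terms $\mu_sD_s(\theta)$ with $s>m$ have valuation greater than
$v_L(\theta)+mb$. Hence for all $\theta\in L^\times$,
\begin{equation} \label{two}
(\gamma-1)(\theta)\equiv\mu_mD_m(\theta)+c_1\eta D_1(\theta)
\pmod{\theta\M_L^{h+1}}.
\end{equation}
In particular $\hat v_L(\gamma-1)\ge h$. It remains to show that for
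$\theta=\rho$ the right side of (\ref{two}) has valuation exactly
$v_L(\rho)+h$. Its first term has valuation $v_L(\rho)+mb$. Its second
term has valuation $v_L(\rho)+b+N$ if $c_1\ne0$, and vanishes
otherwise.

We cannot have $mb=b+N$, since $(m-1)b=(b-e)p^{n-1}>0$ would make $m-1$
a positive multiple of $p^{n-1}$. If $mb<b+N$ then the first term
dominates, as required. If $mb>b+N$ then $m>p^{n-2}$ by (\ref{Nbig}),
so $j=n-1$. Then $c_1\ne0$ by Lemma~\ref{forms}(b), and the second term
dominates, as required.
\end{proof}

\begin{theorem} \label{general}
Suppose that the Artin-Schreier data for $L/K$ satisfy {\rm(\ref{hyp})},
and define $e$ by {\rm(\ref{eN})}. Then for every $2\le k\le p$ and
every valuation criterion element $\rho$,
\[B_{\rho,k}=E_k=\bigl\{b,\,bp,\,\ldots,\,bp^{n-2},\,
\min\{bp^{n-1},\,b+(b-e)p^{n-1}\}\bigr\}.\]
\end{theorem}

\begin{proof}
The nontrivial elements of $\Gbar^{[\F]}$ are the cosets
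$\gamma_{\vc}+A^k$ with $\vc\ne\vec0$. By Proposition~\ref{shift} and
Lemma~\ref{moments}, both $\hat v_\rho(\gamma-1)$ and
$\hat v_L(\gamma-1)$ have maximum $\min\{bp^j,b+N\}$ on such a coset,
where $j$ is least with $\ell_j(\vc)\ne0$. Every $0\le j\le n-1$ occurs,
by Lemma~\ref{forms}(a). For $j\le n-2$ we have $bp^j<b+N$ by
(\ref{Nbig}).
\end{proof}

When one error term is larger than the others, it determines $e$, and
we obtain the theorem of Elder and Keating.

\begin{cor}[{\cite[Theorem~4.5]{EK}}] \label{main}
Let $L/K$ be a totally ramified $C_p^n$-extension, $n\ge2$, whose only
ramification break is $b$, given by Artin-Schreier data
$(\beta,\vomega,\vepsilon)$ with $\omega_1=1$ and $\epsilon_1=0$.
Suppose that the numbers $e_i=-v_K(\epsilon_i)$ satisfy $e_n<b/p^{n-2}$
and $e_i<e_n$ for $2\le i<n$. Then for each $2\le k\le p$ the
VC$_k$-refined breaks of $L/K$ are defined, and both they and the
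SS$_k$-refined breaks are
\[b,\quad bp,\quad\ldots,\quad bp^{n-2},\quad
\min\{bp^{n-1},\,b+(b-e_n)p^{n-1}\}.\]
\end{cor}

\begin{proof}
Condition (\ref{hyp}) holds, so Theorem~\ref{general} applies. Since
$t_n\ne0$ we have $v_K(\sum t_i^p\epsilon_i)=-e_n$. If $e_n>0$ then
$p\nmid e_n$, so $e=e_n$. Otherwise $e\le e_n\le0$, and the minimum is
$bp^{n-1}$ whether it is formed with $e$ or with $e_n$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{shift} also contains the comparison theorem
\cite[Theorem~4.3]{EK}, which states that under (\ref{hyp}) one has
$\hat v_L(\Upsilon)=\hat v_\rho(\Upsilon)$ for all
$\Upsilon\in A\smallsetminus A^2$. Indeed,
$\gamma_{\vc}\equiv1+\sum c_i(\sigma_i-1)\pmod{A^2}$, so $1+\Upsilon$
lies in $\gamma_{\vc}+A^2$ for some $\vc\ne\vec0$. Our normalization of
the data loses nothing here, since replacing $\beta$ by
$\omega_1^{p^n}\beta+\epsilon_1$ preserves (\ref{hyp}).

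In \cite{EK} the values of the breaks, and their independence of $k$,
are obtained under the additional condition $e_i<e_n$.
Theorem~\ref{general} gives both under (\ref{hyp}) alone. In this
generality $e$ cannot be replaced by $\max e_i$, because the error
terms may cancel. For example, take $n=3$ and
$\vepsilon=(0,\,t_3^p\pi^{-d},\,-t_2^p\pi^{-d})$ with $p\nmid d$ and
$b/p^2<d<b/p$. Then $\ell_1(\vepsilon)=0$, so the largest refined break
is $bp^2$, which exceeds $b+(b-d)p^2$.

We used (\ref{hyp}) twice: to show that $v_L(Y)=-b$, and to obtain
(\ref{Nbig}). The question raised in \cite{EK}, whether the various
sets of refined breaks agree when (\ref{hyp}) fails, is not addressed
by our argument.

\end{document}
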